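\documentclass[a4paper, reqno, 12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\s{\sigma}
\def\e{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\def\tW{\tilde W}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bq}{\mathbf q}
\newcommand{\BF}{\mathbb F}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

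\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[]{Universality of affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The affine Deligne-Lusztig variety $X_w(b)$ describes how the Iwahori double coset of $w$ meets the Newton stratum of $b$. We study its nonemptiness and its dimension for arbitrary $b$, and show that all patterns occur. Every function from a Boolean lattice to $\BZ \cup \{-\infty\}$ is, up to an additive constant, the function $b \mapsto \dim X_w(b)$ on an interval of Newton polygons. Moreover, deciding whether $X_w(b)$ is nonempty is NP-complete, and computing the dimension of a nonempty $X_w(b)$ is NP-hard. This holds already for general linear groups and minuscule coweights. As an application, we prove the same statements for the intersections of Ekedahl-Oort strata and Newton strata in the moduli spaces of principally polarized abelian varieties.
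\end{abstract}

\maketitle

\section*{Introduction}
The loop group of a reductive group carries two basic decompositions:
\begin{enumerate}
\item into Iwahori double cosets, indexed by the elements $w$ of the extended affine Weyl group $\tW$;
\item into Frobenius-twisted conjugacy classes $[b]$, which for $\GL_h$ are indexed by Newton polygons.
\end{enumerate}

The affine Deligne-Lusztig variety $X_w(b)$ records how a piece of (1) meets a piece of (2). It is the group-theoretic model for the intersection of a Kottwitz-Rapoport stratum, or an Ekedahl-Oort stratum, with a Newton stratum of a Shimura variety. The central problem is to decide when $X_w(b)$ is nonempty and to find its dimension. In the affine Grassmannian, the answers are Mazur's inequality and Rapoport's dimension formula.

For a given $w$, the set of $[b]$ with $X_w(b) \neq \emptyset$ is well understood at its two ends. Its maximal element, the generic Newton point, was expressed through the quantum Bruhat graph by Mili\'cevi\'c \cite{M} for superregular $w$. He and Nie \cite{HN21} extended this to the lowest two-sided cell by means of the Demazure product, and Schremmer \cite{Sch22} treated all $w$. At the other end, the nonemptiness for basic $b$ was determined by G\"ortz, He and Nie \cite{GHN}, the dimension for basic $b$ and shrunken $w$ by He \cite{He14}, and the minimal element by Viehmann \cite{V21}.

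Between the two ends there are formulas under additional hypotheses on $w$ or $b$, see \cite{MV}, \cite{He21} and \cite{Sch23}, and there are general algorithms, see \cite{GHKR} and \cite{He14}. There are also examples of gaps in the set of Newton points and of irregular closure relations, see \cite{MV} and \cite{TV}. G\"ortz, Haines, Kottwitz and Reuman \cite[\S 1.1]{GHKR} raised the problem of finding an Iwahori version of Mazur's inequality which, together with the $P$-alcove obstruction, would account for all emptiness. The aim of a description as concise as the one for the affine Grassmannian is formulated in \cite[\S 1]{Sch23}.

In this paper we show that the general problem is universal, in two senses. First, \emph{any} pattern of nonemptiness and, up to an additive constant, \emph{any} pattern of dimensions on a Boolean lattice is realized by the varieties $X_w(b)$, where $w$ is fixed and $[b]$ runs over an interval of Newton polygons. Second, the nonemptiness problem is NP-complete, and the dimension is NP-hard to compute even for varieties known to be nonempty. These are Theorems \ref{main} and \ref{np}. They hold for the groups $\GL_h$ and for the most classical elements $w$, those which classify the $p$-kernels of $p$-divisible groups.

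Thus, unless $\mathrm P=\mathrm{NP}$, no nonemptiness criterion or dimension formula for all the groups $\GL_h$ can be evaluated in polynomial time. Unless $\mathrm{NP}=\mathrm{coNP}$, no family of obstructions, each of polynomial size and checkable in polynomial time, accounts for all emptiness. The rank is unbounded in these statements. They do not exclude a simple answer for a fixed group, or a formula involving a search through exponentially many paths.

Let us describe the proof. The Deligne-Lusztig reduction allows us to replace $X_w(b)$ by the probability that the eigenvalues of a random matrix have given valuations. For suitable $w$ we compute the order of magnitude of this probability just below the generic Newton point. It is governed by the vanishing pattern of a \emph{chain of minors} of a single matrix over the residue field. Here a chain is a sequence of square submatrices, in which one row and one column are added or deleted at each step, and a deleted row or column never comes back.

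The last condition is the main difficulty, since it prevents us from imposing conditions on individual entries. We overcome it in two steps. A repeated exchange of auxiliary rows and columns lets a chain of minors test the rank of a rectangular submatrix. A short sequence of such rank tests then forces a choice between two incompatible degenerations, and these choices encode a Boolean formula. This is done in \S\ref{sec:2}, and the main theorems are proved in \S\ref{sec:3}.

We give some applications in \S\ref{sec:4}. The principal one concerns the moduli space $\CA_g$ of principally polarized abelian varieties in characteristic $p$. It has been asked since the work of Oort \cite{Oo01} which Newton strata meet a given Ekedahl-Oort stratum. Harashita \cite{Har10} determined the generic Newton polygon of each stratum. Recently Muller \cite{Mu} and Shimada \cite{Sh} gave explicit criteria for meeting the supersingular locus, and Groen, Lupoian and Parker \cite{GLP} settled the case $g=5$. We show in Theorem \ref{Ag} that the general question is NP-complete, and that the dimensions of the intersections again follow arbitrary patterns. We also treat the split orthogonal and symplectic groups, and $p$-divisible groups without polarization.

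\section{Preliminary}

\subsection{Extended affine Weyl groups}
Let $F$ be a non-archimedean local field with valuation ring $\CO$, uniformizer $t$ and residue field $\BF_q$. We write $\breve F$ for its completed maximal unramified extension and $\s$ for the Frobenius of $\breve F/F$.

Let $\bG$ be a split connected reductive group over $\BZ$, with split maximal torus $T$, Borel subgroup $TU$ and Weyl group $W_0$. Let $2\rho$ be the sum of the positive roots. Let $I \subset \bG(F)$ and $\breve I \subset \breve G=\bG(\breve F)$ be the Iwahori subgroups of integral elements whose reduction lies in $TU$. The double cosets of either of them are indexed by $\tW=X_*(T) \rtimes W_0$. We choose representatives $\dot w \in \bG(F)$ for $w \in \tW$. The subgroup $I$ determines the length function $\ell$ and the sets $\BS_0 \subset \tilde \BS$ of simple reflections of $W_0$ and $\tW$. Let ${}^{\BS_0}\tW$ be the set of $w$ of minimal length in $W_0w$. Equivalently, $\dot w^{-1} U(\CO) \dot w \subset I$.

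We are mainly concerned with $\GL_h$, and with the group $\GSp_{2g}$ of similitudes of an antidiagonal alternating form with entries $\pm 1$. In both cases $TU$ consists of the upper triangular matrices. An \emph{EO element} is an element of ${}^{\BS_0}\tW \cap W_0 t^\mu W_0$, where $\mu=(1^d,0^{h-d})$ for some $d$ in the first case, and $\mu=(1^g,0^g)$ in the second case. These elements index the Ekedahl-Oort strata, see \S\ref{sec:EO}.

\subsection{Affine Deligne-Lusztig varieties}
Let $B(\bG)$ be the set of $\s$-conjugacy classes $[b]$ of $\breve G$. By \cite{Ko}, a class is determined by its Kottwitz invariant and its dominant Newton point $\nu_b$. We have $[b] \le [b']$ if the Kottwitz invariants agree and $\nu_{b'}-\nu_b$ is a nonnegative combination of simple coroots. The poset $B(\bG)$ is independent of $F$. An \emph{interval} is a subset of the form $\{[b]; [b'] \le [b] \le [b'']\}$.

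For $\GL_h$ and $\GSp_{2g}$, the class $[b]$ is determined by its slopes $\nu_b=(\nu_1 \ge \nu_2 \ge \cdots)$. We draw them as a concave polygon starting at $(0,0)$. Its break points and its end point are integral. The relation $[b] \le [b']$ means that the polygon of $b$ lies on or below that of $b'$ and has the same end point. If $b \in \bG(F)$, the slopes are the valuations of the eigenvalues of $b$.

The affine Deligne-Lusztig variety attached to $w \in \tW$ and $b \in \breve G$ is
$$X_w(b)=\{g \breve I \in \breve G/\breve I; \ g^{-1} b \s(g) \in \breve I \dot w \breve I\}.$$
It is a scheme in equal characteristic and a perfect scheme in mixed characteristic. We set $\dim \emptyset=-\infty$ and $\codim \emptyset=\infty$. The dimension of $X_w(b)$ does not depend on $F$, see Proposition \ref{prop:vol}.

\subsection{Patterns and complexity}
We give $\{0,1\}^m$ the product order and write $|\xi|=\sum_i \xi_i$. In decision problems the size of the matrices is part of the input. An element $w$ is given by a permutation and a list of exponents of $t$ written in unary, and $[b]$ is given by its slopes. Hardness always refers to polynomial-time many-one reductions. From complexity theory we only use that satisfiability of Boolean formulas in conjunctive normal form is NP-complete.

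Our main results are the following.

\begin{theorem}\label{main}
Let $m \ge 1$ and let $\delta: \{0,1\}^m \to \BZ \cup \{-\infty\}$ be any function. Then there exist $h \ge 1$, an EO element $w$ for $\GL_h$, an integer $c$, and a poset isomorphism $\xi \mapsto [b_\xi]$ from $\{0,1\}^m$ onto an interval of $B(\GL_h)$, such that
$$\dim X_w(b_\xi)=c+\delta(\xi) \quad \text{ for all } \xi \in \{0,1\}^m.$$
\end{theorem}

\begin{theorem}\label{np}
Consider the groups $\GL_h$ for $h \ge 1$.
\begin{enumerate}
\item Deciding whether $X_w(b) \neq \emptyset$ is NP-complete. It remains so if $w$ is required to be an EO element.
\item Given an EO element $w$, a class $[b]$ with $X_w(b) \neq \emptyset$ and an integer $d$, deciding whether $\dim X_w(b) \ge d$ is NP-hard.
\end{enumerate}
\end{theorem}

\section{Chains of minors}\label{sec:2}
This section is pure linear algebra. We fix a prime $p$ and consider matrices over $\bk=\overline{\BF}_p$ whose rows and columns are indexed by finite sets.

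\subsection{Windows and chains}
A \emph{window} is a pair $(A,B)$ consisting of a set of rows and a set of columns. Once a matrix is given, we use the same word for its $A \times B$ submatrix. A finite sequence of windows is \emph{admissible} if, for each row and each column, the windows containing it are consecutive.

A \emph{chain} of length $n \ge 2$ is an admissible sequence $(A_k,B_k)_{0 \le k \le n}$ which starts and ends with $(\emptyset,\emptyset)$, and in which each step either adds one row and one column, or deletes one row and one column. For $\e=(\e_1,\dots,\e_{n-1}) \in \{0,1\}^{n-1}$ we set
$$Z_\e=\{X; \text{ the window } (A_k,B_k) \text{ of } X \text{ has corank } \e_k \text{ for } 0<k<n\}.$$
This is a locally closed subset, defined over $\BF_p$, of the space of matrices with rows $\bigcup_k A_k$ and columns $\bigcup_k B_k$.

A \emph{marking} of the chain consists of a vector $\e$ and distinct indices $k_1,\dots,k_m$ with $\e_{k_i}=1$. For $\xi \in \{0,1\}^m$ we then write $\e(\xi)$ for the vector obtained from $\e$ by replacing each $\e_{k_i}$ with $1-\xi_i$. We allow $m=0$.

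By a \emph{formula} we mean a Boolean formula in conjunctive normal form, with at least one variable and no empty clause.

\begin{theorem}\label{thm:chain}
Let $\varphi$ be a formula in the variables $x_1,\dots,x_l$ and let $0 \le m \le l$. There are integers $\Lambda$ and $\gamma_1,\dots,\gamma_m$, and an integer $0 \le c(\eta)<\Lambda$ for each satisfying assignment $\eta \in \{0,1\}^l$, with the following property. For any integers $L_1,\dots,L_l \ge 0$ there is a marked chain such that for all $\xi \in \{0,1\}^m$,
$$\codim Z_{\e(\xi)}=\sum_{i=1}^m \gamma_i \xi_i+\min_\eta \Bigl(c(\eta)+\sum_{i=1}^l L_i \eta_i\Bigr).$$
Here $\eta$ runs over the satisfying assignments extending $\xi$, and $\min \emptyset=\infty$.

The integer $\Lambda$ can be written down in unary in time polynomial in the size of $\varphi$. The marked chain can be constructed in time polynomial in the size of $\varphi$ and in $\sum_i L_i$.
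\end{theorem}

\subsection{Testing a rank}\label{sec:test}
Let $(A,B)$ be a window and $0 \le r \le \min(|A|,|B|)$. Set $\alpha=|B|-r$ and $\beta=|A|-r$. We first note that

(a) \emph{an $A \times B$ matrix $X$ can be completed to an invertible matrix by adding $\alpha$ rows and $\beta$ columns if and only if $\rk X \ge r$.}

Indeed, the completion has size $r+\alpha+\beta$, and each new row or column raises the rank by at most one. Conversely, choose an invertible $r \times r$ submatrix of $X$. Pair the other rows of $X$ with the new columns, and the other columns of $X$ with the new rows. Put $1$ at the intersection of each pair and $0$ in all other new entries.

Now we define the \emph{test sequence} of $(A,B,r)$. Take $\alpha$ row slots and $\beta$ column slots. A \emph{frame} is the square window obtained from $(A,B)$ by placing an auxiliary row or column in each slot. Start with a frame. For each $(i,j)$ with $1 \le i \le \alpha$ and $1 \le j \le \beta$, in lexicographic order, make two steps:
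\begin{itemize}
\item delete the row in slot $i$ and the column in slot $j$, which gives the \emph{test window} $(i,j)$;
\item fill these two slots with a new auxiliary row and a new auxiliary column, which gives a new frame.
\end{itemize}
If $\alpha\beta=0$, the test sequence is a single frame.

Let $X$ be an $A \times B$ matrix. Consider the extensions of $X$ to all the auxiliary rows and columns. Let $T^0(X)$ be the set of extensions for which all frames are invertible and all test windows are singular. If $\alpha\beta>0$, define $T^1(X)$ in the same way, except that the test window $(1,1)$ is required to be invertible. In both cases a singular test window has corank exactly one, because it arises from an invertible matrix by deleting a row and a column.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item $T^0(X) \neq \emptyset$ if and only if $\rk X=r$. In this case $T^0(X)$ is open in the space of extensions.
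\item If $\rk X \le r$, then $T^1(X)=\emptyset$. If $\rk X=r+1$, then $T^1(X) \neq \emptyset$, and its codimension depends only on $|A|$, $|B|$ and $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\rk X=r$. By (a), applied with $r+1$, every test window is singular. By (a), the invertibility of each frame is a nonempty open condition. So $T^0(X)$ is open and nonempty.

Conversely, take an element of $T^0(X)$. Then $\rk X \ge r$ by (a), and we may assume that $\alpha\beta>0$. Fix $i$. Let $\Phi_0,\dots,\Phi_\beta$ be the frames such that the test window $(i,j)$ lies between $\Phi_{j-1}$ and $\Phi_j$. Let $\Phi_j^-$ be obtained from $\Phi_j$ by deleting the row in slot $i$. Its kernel is a line, in a space whose coordinates we index by $B$ and the column slots. The test window $(i,j)$ arises from both $\Phi_{j-1}^-$ and $\Phi_j^-$ by deleting the column in slot $j$. As it is singular, $\Phi_{j-1}^-$ and $\Phi_j^-$ have the same kernel, and the coordinate of slot $j$ vanishes on it. Hence all the $\Phi_j^-$ have the same kernel, and it is spanned by a vector $\kappa_i$ supported on $B$. In particular $X\kappa_i=0$.

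Let $u_1,\dots,u_\alpha$ be the auxiliary rows of the very first frame, restricted to $B$. The rows $u_i,\dots,u_\alpha$ are still present in $\Phi_0$. Thus $u_{i'}\kappa_i=0$ for $i'>i$, and $u_i\kappa_i \neq 0$ since $\Phi_0$ is invertible. So $\kappa_1,\dots,\kappa_\alpha$ are linearly independent, and $\rk X \le |B|-\alpha=r$.

(2) The first statement follows from (a). Suppose that $\rk X=r+1$. By (a) we can complete $X$ to an invertible matrix $X'$ using only the row and column slots of index at least $2$. Let the first frame be the direct sum of $X'$ and the $1 \times 1$ matrix $(1)$ in the slots of index $1$. Give every later frame the same entries, slot by slot. The test window $(1,1)$ is $X'$. If exactly one of $i,j$ equals $1$, the test window $(i,j)$ has a zero row or column. If $i,j \ge 2$, it is singular by (a), since $\rk X<r+2$. So $T^1(X) \neq \emptyset$. The last statement holds because $\GL(\bk^A) \times \GL(\bk^B)$ acts linearly on the extended matrices, preserves the ranks of all the windows, and is transitive on the matrices $X$ of rank $r+1$.
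\end{proof}

\subsection{Rank systems}
A \emph{rank system} is an admissible sequence of windows $(A_j,B_j)$ together with integers $0 \le r_j \le \min(|A_j|,|B_j|)$. Some indices $j_1,\dots,j_m$ may be \emph{marked}. If $j$ is marked, we require that $j-1$ is an unmarked index, that the window $j$ arises from the window $j-1$ by adding one row, and that $r_j=r_{j-1}<|B_j|$.

Let $Y$ be the set of matrices, on the rows and columns of the system, which have rank $r_j$ in each unmarked window $j$. Then $Y=\bigsqcup_{\xi \in \{0,1\}^m} Y_\xi$, where $Y_\xi$ is the subset on which the window $j_i$ has rank $r_{j_i}+\xi_i$ for all $i$.

\begin{proposition}\label{prop:rank}
From a rank system one can construct in polynomial time a marked chain with
$$\codim Z_{\e(\xi)}=\codim Y_\xi+\sum_{i=1}^m \gamma_i\xi_i \quad \text{ for all } \xi \in \{0,1\}^m,$$
where the integer $\gamma_i$ depends only on $|A_{j_i}|$, $|B_{j_i}|$ and $r_{j_i}$.
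\end{proposition}

\begin{proof}
Write down the test sequences of the triples $(A_j,B_j,r_j)$ one after another, with disjoint sets of auxiliary rows and columns. Put the empty window at both ends, and regard it as a test sequence with one frame. We connect the last frame $\Phi=(A,B)$ of each test sequence to the first frame $\Phi'=(A',B')$ of the next one, using new \emph{padding} rows and columns:
\begin{enumerate}
\item[(i)] add $|A \setminus A'|$ pairs, each consisting of a padding row and a padding column;
\item[(ii)] add each row of $A' \setminus A$ together with a padding column, and each column of $B' \setminus B$ together with a padding row;
\item[(iii)] delete each row of $A \setminus A'$ together with a padding column, and each column of $B \setminus B'$ together with a padding row;
\item[(iv)] delete the remaining padding rows and columns in pairs.
\end{enumerate}
This is possible, since after (ii) there are $|A \setminus A'|+|A' \setminus A|$ padding columns and $|A \setminus A'|+|B' \setminus B|=|B \setminus B'|+|A' \setminus A|$ padding rows. The result is a chain of polynomial length.

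Each connecting window arises from $\Phi$ or from $\Phi'$ by adding pairs of a row and a column, at least one member of each pair being a padding row or column. As in the proof of \S\ref{sec:test} (a), a suitable choice of the entries in the padding rows and columns makes its determinant equal to $\pm \det \Phi$ or $\pm \det \Phi'$. So if all frames are invertible, the invertibility of all connecting windows is a nonempty open condition on these entries.

Set $\e_k=1$ at the test windows and $\e_k=0$ elsewhere. Let $k_i$ be the position of the test window $(1,1)$ of the marked index $j_i$. By Lemma \ref{lem:test}, restriction to the rows and columns of the rank system maps $Z_{\e(\xi)}$ into $Y_\xi$. Here we use that a marked window has rank at most $r_j+1$ on $Y$.

Fix $X \in Y_\xi$. To obtain a point of the fiber over $X$, we first choose for each $j$ an element of the set $T^0$ of the window $j$ of $X$, or of the set $T^1$ if $j=j_i$ and $\xi_i=1$. These choices concern disjoint sets of entries. The remaining entries are then subject to a nonempty open condition. By Lemma \ref{lem:test}, every fiber is nonempty of codimension $\sum_i \gamma_i\xi_i$, where $\gamma_i$ is the codimension of the set $T^1$ for $j_i$. The statement follows.
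\end{proof}

\subsection{Covering by intervals}\label{sec:cover}
Let $\varphi$ be a formula in $x_1,\dots,x_l$. We restate its satisfiability as the problem of covering a line by choosing one interval from each of several pairs. The hardness of this type of problem is known, see \cite{Ark}.

Take one point for each occurrence of a literal in $\varphi$, and one point for each clause. Number the points $1,\dots,D$ in the following order: the occurrences of $\neg x_1$, those of $x_1$, those of $\neg x_2$, those of $x_2$, and so on, and finally the clauses. We define pairs of possibly empty intervals $(J_i^0,J_i^1)$ for $1 \le i \le l'$. For $i \le l$, let $J_i^0$ be the set of occurrences of $\neg x_i$ and $J_i^1$ the set of occurrences of $x_i$. The other pairs are $(\{o\},\{\text{the clause of } o\})$, one for each occurrence $o$.

We call $\eta \in \{0,1\}^{l'}$ a \emph{covering} if every point lies in some $J_i^{\eta_i}$. An occurrence which is false under $(\eta_1,\dots,\eta_l)$ must be covered by its own pair. A true occurrence is already covered, so its pair is free to cover its clause. Therefore

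(a) \emph{$(\eta_1,\dots,\eta_l)$ extends to a covering if and only if it satisfies $\varphi$.}

Since $J_i^0$ lies to the left of $J_i^1$, there are integers $p_{i1} \le p_{i2} \le p_{i3} \le p_{i4}$ with $J_i^0=\{d; p_{i1} \le d<p_{i2}\}$ and $J_i^1=\{d; p_{i3} \le d<p_{i4}\}$. For $1 \le d \le D$ set
$$n_i(d)=\#\{j; p_{ij} \le d\}, \qquad r(d)=\sum_{i=1}^{l'} \lceil n_i(d)/2 \rceil-1.$$
Every point lies in some interval, so $0 \le r(d)<2l'$. Define functions $f_0,f_1$ on $\{0,1,2,3,4\}$ by their lists of values
$$f_0=(0,0,1,2,2), \qquad f_1=(0,1,1,1,2).$$
The function $f_0$ is one less than $\lceil j/2 \rceil$ at $j=1$, the function $f_1$ is one less at $j=3$, and both agree with $\lceil j/2 \rceil$ elsewhere. Moreover $d \in J_i^0$ if and only if $n_i(d)=1$, and $d \in J_i^1$ if and only if $n_i(d)=3$. Hence

(b) \emph{$\eta$ is a covering if and only if $\sum_i f_{\eta_i}(n_i(d)) \le r(d)$ for all $d$.}

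\subsection{Proof of Theorem \ref{thm:chain}}
We construct a rank system with one stage for each $i=1,\dots,l'$, followed by a final stage. Set $L_i=0$ for $i>l$.

Stage $i$ introduces rows $v_1,v_2,v_3,v_4,a_0,\dots,a_{L_i}$, two permanent columns and one temporary column. We write $v_j^{(i)}$ if the stage has to be specified. Let $R_{i-1}$ be the set of rows $v_j^{(i')}$ with $i'<i$. Let $C_i$ be the set of permanent columns of the stages $1,\dots,i$, and let $C_i^+$ be $C_i$ together with the temporary column of stage $i$. Set $r=2(i-1)$, so that $|R_{i-1}|=2r$ and $|C_i|=r+2$. The windows of stage $i$ are as follows, in this order.
$$\begin{array}{c|l|l|l|l}
 & \text{rows besides } R_{i-1} & \text{columns} & \text{rank} & \\ \hline
(\mathrm W1) & \text{none} & C_i & r & \\
(\mathrm W2) & v_4 & C_i & r & \text{marked, omitted if } i>m\\
(\mathrm W3) & v_4,a_j & C_i & r+1 & \text{one for each } j=L_i,\dots,1,0\\
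(\mathrm W4) & v_4,a_0,v_2 & C_i^+ & r+2 & \\
(\mathrm W5) & v_4,a_0,v_2,v_1 & C_i^+ & r+3 & \\
(\mathrm W6) & v_4,v_2,v_1 & C_i^+ & r+2 & \\
(\mathrm W7) & v_4,v_2,v_1,v_3 & C_i & r+2 &
\end{array}$$
The final stage has one window for each $d=D,D-1,\dots,1$. Its columns are $C_{l'}$ and its rank is $r(d)$. Its rows are
$$S_d=\{v_j^{(i)}; \ 1 \le i \le l', \ 1 \le j \le n_i(d)\},$$
together with $r(d)$ rows which are used nowhere else. These extra rows can be chosen to give the rank $r(d)$ if and only if the window $(S_d,C_{l'})$ has rank at most $r(d)$. Since $S_D \supset \cdots \supset S_1$, the whole sequence is admissible.

Let $X \in Y$ and fix a stage $i$. By (W1), the quotient $V_i$ of $\bk^{C_i}$ by the span of the rows $R_{i-1}$ has dimension two. We denote the image of a row in $V_i$ by a bar. Set $\eta_i(X)=0$ if $\bar v_4=0$, and $\eta_i(X)=1$ otherwise. Thus $X \in Y_\xi$ if and only if $\eta_i(X)=\xi_i$ for all $i \le m$. We claim that

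(a) \emph{the span of $\bar v_1,\dots,\bar v_j$ has dimension at least $f_{\eta_i(X)}(j)$ for $0 \le j \le 4$.}

In each of (W4), (W5), (W6), the space of linear relations among the rows has dimension $r+1$. The first and the third space are contained in the second, so all three are equal. Hence these relations involve neither $a_0$ nor $v_1$. It follows that the rows $R_{i-1} \cup \{v_2,v_4\}$ have rank at most $r+1$ on $C_i$, that is, $\bar v_2$ and $\bar v_4$ are linearly dependent. By (W3), so are $\bar a_0$ and $\bar v_4$. Deleting the temporary column from (W5) lowers the rank by at most one, so $\bar v_4,\bar a_0,\bar v_2,\bar v_1$ span $V_i$. By (W7), $\bar v_1,\dots,\bar v_4$ span $V_i$.

If $\bar v_4=0$, then $\bar a_0,\bar v_1,\bar v_2$ span $V_i$, so $\bar v_1$ and $\bar v_2$ are not both zero. Also $\bar v_1,\bar v_2,\bar v_3$ span $V_i$. If $\bar v_4 \neq 0$, then $\bar a_0$ and $\bar v_2$ are multiples of $\bar v_4$, so $\bar v_1 \neq 0$. This proves (a). Next we show that

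(b) \emph{the vectors $\eta(X)$ for $X \in Y$ are exactly the coverings.}

The projection $\bk^{C_{l'}} \to V_i$ kills the rows $R_{i-1}$. Adding the rows of $S_d$ stage by stage and using (a), we see that $(S_d,C_{l'})$ has rank at least $\sum_i f_{\eta_i(X)}(n_i(d))$. This rank is at most $r(d)$, so $\eta(X)$ is a covering by \S\ref{sec:cover} (b).

Conversely, let $\eta$ be a covering. Let $e_1,e_2$ be the unit vectors of the permanent columns of stage $i$, and $e_3$ that of its temporary column. Choose the rows of stage $i$ as follows.
$$\begin{array}{c|ccccc}
 & v_1 & v_2 & v_3 & v_4 & a_j\\ \hline
\eta_i=0 & e_3 & e_2 & e_1 & 0 & e_1\\
\eta_i=1 & e_2 & 0 & 0 & e_1 & e_3
\end{array}$$
Different stages are supported on disjoint sets of columns, and one reads off from the table that (W1) and (W3)--(W7) hold. On the permanent columns, $v_1,\dots,v_j$ have rank exactly $f_{\eta_i}(j)$. By \S\ref{sec:cover} (b), the final stage can be satisfied as well. This proves (b).

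Now consider the system with all $L_i=0$. Let $\Lambda-1$ be the number of entries of its matrices. For $\eta \in \{0,1\}^l$, let $c(\eta)$ be the codimension of the locally closed set $\{X \in Y; \eta_i(X)=\eta_i \text{ for } i \le l\}$ in the space of matrices. By (b) and \S\ref{sec:cover} (a), this set is nonempty exactly when $\eta$ satisfies $\varphi$, and then $0 \le c(\eta)<\Lambda$.

For general $L_i$, each row $a_j$ with $j \ge 1$ occurs in a single window. Given the other rows, the condition on it is $\bar a_j \neq 0$ if $\eta_i=0$, and $\bar a_j \in \bk \bar v_4$ if $\eta_i=1$. This condition has codimension $\eta_i$. So
$$\codim Y_\xi=\min_\eta \Bigl(c(\eta)+\sum_{i=1}^l L_i\eta_i\Bigr),$$
where $\eta$ runs over the satisfying assignments extending $\xi$. The marked windows do not depend on the $L_i$, and the system has polynomial size. The theorem now follows from Proposition \ref{prop:rank}. \qed

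\section{Proof of the Main theorems}\label{sec:3}
We now realize every chain of minors in the Newton stratification of an Iwahori double coset.

\subsection{Volumes of Newton strata}
Let $\bG$ be arbitrary. We use three known results, all of which are recalled in \cite[\S 3]{He21}.
\begin{enumerate}
\item Any $w \in \tW$ can be transformed into an element of minimal length in its conjugacy class by steps $w \mapsto sws$ with $s \in \tilde \BS$ and $\ell(sws) \le \ell(w)$. See \cite{HN14}.
\item If $w$ has minimal length in its conjugacy class, then $\breve I \dot w \breve I \subset [\dot w]$ and $\dim X_w(\dot w)=\ell(w)-\<2\rho,\nu_{\dot w}\>$. See \cite{He14}.
\item Let $s \in \tilde \BS$. If $\ell(sws)=\ell(w)$, then $\dim X_w(b)=\dim X_{sws}(b)$. If $\ell(sws)=\ell(w)-2$, then $\dim X_w(b)=1+\max\{\dim X_{sw}(b),\dim X_{sws}(b)\}$. See \cite{GH}.
\end{enumerate}

The next proposition is a form of He's ``dimension equals degree'' theorem \cite{He14}. Compare also the point counts in \cite{HNY}. We include the short proof.

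\begin{proposition}\label{prop:vol}
Let $w \in \tW$ and $[b] \in B(\bG)$. There is a polynomial $P_{w,b} \in \BZ[\bq^{-1}]$, independent of $F$, such that $P_{w,b}(q)$ is the probability that a Haar-random element of $I\dot w$ lies in $[b]$. It is a possibly empty sum of terms $\bq^{-i}(1-\bq^{-1})^j$, and
$$\dim X_w(b)=\ell(w)-\<2\rho,\nu_b\>+\deg_{\bq} P_{w,b}.$$
\end{proposition}

\begin{proof}
Let $\fm_w$ be the $I$-biinvariant probability measure on $I\dot wI$. As $i\dot wi'$ is conjugate to $i'i\dot w$, the probability in question is $\fm_w([b])$. We have $\fm_x * \fm_y=\fm_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$, and $\fm_s * \fm_s=q^{-1}\fm_1+(1-q^{-1})\fm_s$ for $s \in \tilde\BS$. The set $[b] \cap \bG(F)$ is stable under conjugation, so its measure under a convolution product is unchanged by a cyclic permutation of the factors.

If $\ell(sws)=\ell(w)$, then $sws=w$, or $sw<w$, or $ws<w$. In each case $\fm_w([b])=\fm_{sws}([b])$. If $\ell(sws)=\ell(w)-2$, then
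$$\fm_w([b])=(\fm_{sws} * \fm_s * \fm_s)([b])=q^{-1}\fm_{sws}([b])+(1-q^{-1})\fm_{sw}([b]).$$
If $w$ has minimal length in its conjugacy class, then by (2), $\fm_w([b])$ is $1$ for $[b]=[\dot w]$ and $0$ otherwise. By (1) and induction on $\ell(w)$, we obtain a polynomial of the required form. Leading terms never cancel in this recursion, so the dimension formula follows from (2) and (3).
\end{proof}

\subsection{Cyclic words}\label{sec:words}
In \S\ref{sec:words}--\S\ref{sec:dim} we take $F=\BF_q((t))$, where $q$ is a power of $p$. We use the description of EO elements by cyclic words, which goes back to Kraft and Oort, see \cite{Oo01} and \cite[\S 4]{Har09}.

Let $\CE$ be a set with $h$ elements, $\psi$ a permutation of $\CE$, and $\lambda: \CE \to \{0,1\}$ a map. The \emph{itinerary} of $e \in \CE$ is the sequence $(\lambda(e),\lambda(\psi e),\lambda(\psi^2 e),\dots)$. Assume that the itineraries are pairwise distinct. Order $\CE$ by the lexicographic order of the itineraries, and use it to index the rows and columns of $\GL_h$. Let $E_{e,f}$ denote the matrix units, and define $w \in \tW$ by
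$$\dot w=\sum_{e \in \CE} t^{\lambda(e)} E_{e,\psi e}.$$
Then
\begin{equation}\label{eq:conj}
\dot w^{-1} E_{e,f} \dot w=t^{\lambda(f)-\lambda(e)} E_{\psi e,\psi f}.
\end{equation}
If $e<f$, then either $\lambda(e)<\lambda(f)$, or $\lambda(e)=\lambda(f)$ and $\psi e<\psi f$. Thus $\dot w^{-1}U(\CO)\dot w \subset I$, and $w$ is an EO element.

Let $K_1=1+t\,\mathrm{Mat}_h(\CO)$. The following lemma is a version of \cite[Theorem 1.1 (2)]{V14} for measures.

\begin{lemma}\label{lem:K1}
The number $P_{w,b}(q)$ is the average over $\tau \in T(\BF_q)$ of the probability that a Haar-random element of $K_1\tau\dot w$ lies in $[b]$.
\end{lemma}

\begin{proof}
The set $I\dot w$ is the disjoint union of the cosets $K_1ux$, where $u \in U(\BF_q)$ and $x=\tau\dot w$ with $\tau \in T(\BF_q)$. Fix $x$. The element $u'=x^{-1}ux$ lies in $I$. Let $\theta(u) \in U(\BF_q)$ be its reduction modulo $t$. Conjugation by $u'$ preserves the Haar measure and carries $K_1ux=K_1xu'$ to $K_1\theta(u)x$. By \eqref{eq:conj}, the map $u-1 \mapsto \theta(u)-1$ is linear. It sends $E_{e,f}$ to a multiple of $E_{\psi e,\psi f}$ if $\lambda(e)=\lambda(f)$, and to $0$ otherwise. Since the itineraries are distinct, this map is nilpotent. So $[b]$ has the same measure in $K_1ux$ as in $K_1x$.
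\end{proof}

\subsection{The Newton strata attached to a chain}
Let $(A_k,B_k)_{0 \le k \le n}$ be a chain. By step $k$ we mean the passage from the window $k-1$ to the window $k$. Label each row and each column by the step at which it is added. Define a permutation $y$ of $\{1,\dots,n\}$ as follows. If step $i$ adds a row, then $y(i)$ is the step which deletes this row. If step $i$ deletes a column, then $y(i)$ is the step which added this column. Then
\begin{equation}\label{eq:AB}
A_k=\{i; \ i \le k<y(i)\}, \qquad B_k=\{j; \ j \le k<y^{-1}(j)\}.
\end{equation}
Set
$$d_k=|A_k|, \qquad N=n+5, \qquad \mu_i=(n+1-i)N, \qquad m_k=\sum_{i>k}\mu_i.$$

Let $\CE=\{(i,a); 1 \le i \le n, 0 \le a \le \mu_i\}$ and $h=|\CE|=n+m_0$. We define
$$\psi(i,a)=(i,a+1), \quad \lambda(i,a)=0 \quad \text{ if } a<\mu_i; \qquad \psi(i,\mu_i)=(y(i),0), \quad \lambda(i,\mu_i)=1.$$
The itinerary of $(i,a)$ begins with $0^{\mu_i-a}\,1\,0^{\mu_{y(i)}}\,1$. Since the $\mu_i$ are distinct, it determines $(i,a)$. So \S\ref{sec:words} provides an EO element $w$ for $\GL_h$.

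For $\e \in \{0,1\}^{n-1}$ put $\e_0=\e_n=0$ and
$$e_k=m_k+d_k+\e_k \quad (0 \le k \le n), \qquad h_i=1+e_{i-1}-e_i \quad (1 \le i \le n).$$
We have $|h_i-1-\mu_i| \le 2$. Hence $h_1>\cdots>h_n>2$, and $\sum_i h_i=h$. Let $[b_\e] \in B(\GL_h)$ be the class in which the slope $1/h_i$ has multiplicity $h_i$ for each $i$, and write $\nu_\e$ for its Newton point. Note that $h=O(n^3)$, and that $w$ and $\nu_\e$ can be computed in polynomial time.

\begin{theorem}\label{thm:key}
\begin{enumerate}
\item The map $\e \mapsto [b_\e]$ is an order-reversing isomorphism from $\{0,1\}^{n-1}$ onto an interval of $B(\GL_h)$.
\item $\<2\rho,\nu_\e\>=\<2\rho,\nu_{(0,\dots,0)}\>-2|\e|$.
\item $\dim X_w(b_\e)=\ell(w)-\<2\rho,\nu_\e\>-\codim Z_\e$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:key}}\label{sec:dim}
(1) The polygon of $b_\e$ rises from $(0,0)$ to $(h,n)$, and its vertices are the points $(n-k+e_k,n-k)$. Thus $[b_{\e'}] \le [b_\e]$ if and only if $\e \le \e'$. Let $[b]$ lie between $[b_{(1,\dots,1)}]$ and $[b_{(0,\dots,0)}]$. Its polygon is concave and stays below the height $n$ until its end point, so it is strictly increasing. It reaches the height $n-k$ at an abscissa $n-k+m_k+d_k+\theta_k$ with $0 \le \theta_k \le 1$. Its break points are integral, so it is linear between the heights $n-k$ and $n-k+1$. The width of this segment differs from $1+\mu_k$ by at most $2$. These widths are distinct, so there is a break point at every intermediate integral height. Hence $\theta_k \in \{0,1\}$, and $[b]$ is one of the $[b_\e]$.

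(2) We have $\<2\rho,\nu_\e\>=\sum_{i<j}h_ih_j(1/h_j-1/h_i)=\sum_i(n+1-2i)h_i$. Raising $\e_k$ by one lowers $h_k$ by one and raises $h_{k+1}$ by one. This lowers the sum by $2$.

(3) Fix $\tau \in T(\BF_q)$. We study a Haar-random element $g=(1+tQ)^{-1}\tau\dot w$ of $K_1\tau\dot w$, where $Q$ is Haar-random in $\mathrm{Mat}_h(\CO)$. After conjugating by an element of $T(\BF_q)$, we may assume that the entry of $\tau$ at $(i,a)$ is $1$ for $a<\mu_i$. Let $c_i$ be its entry at $(i,\mu_i)$. Up to a unit, the characteristic polynomial of $g$ is
$$\chi=\det\bigl(z(1+tQ)-\tau\dot w\bigr) \in \CO[z].$$

\emph{Step 1: reduction to an $n \times n$ determinant.} Embed $\CO[z]$ into $\CR=\BF_q[[z,v]]$ by $t=zv$. Write $\be_{i,a} \in \CR^\CE$ and $\be_i \in \CR^n$ for the unit row vectors, and $Q_{i,a}$ for the rows of $Q$. The rows of $z(1+tQ)-\tau\dot w$ are
\begin{gather}
z\be_{i,a}-\be_{i,a+1}+ztQ_{i,a} \qquad (a<\mu_i), \label{eq:row1}\\
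z\bigl(\be_{i,\mu_i}-c_iv\,\be_{y(i),0}+tQ_{i,\mu_i}\bigr). \label{eq:row2}
\end{gather}
The rows \eqref{eq:row1} and the vectors $\be_{i,0}$ form a basis of $\CR^\CE$, as one sees modulo the maximal ideal. Let $\Theta: \CR^\CE \to \CR^n$ be the linear map which kills the rows \eqref{eq:row1} and sends $\be_{i,0}$ to $\be_i$. It depends only on the $Q_{i,a}$ with $a<\mu_i$, and $\Theta(\be_{i,a}) \equiv z^a\be_i \pmod t$. Applying $\Theta$ to the rows \eqref{eq:row2}, we obtain
\begin{equation}\label{eq:S}
\chi \in \CR^\times z^n \det S, \qquad S=\mathrm{diag}(z^{\mu_1},\dots,z^{\mu_n})-v\Gamma, \qquad \Gamma=\sum_i c_iE_{i,y(i)}+zH,
\end{equation}
where the $i$-th row of $H \in \mathrm{Mat}_n(\CR)$ is $-\Theta(Q_{i,\mu_i})-t^{-1}\bigl(\Theta(\be_{i,\mu_i})-z^{\mu_i}\be_i\bigr)$.

Write $H \equiv H_0+zH_1 \pmod{(v,z^2)}$ with $H_0,H_1 \in \mathrm{Mat}_n(\BF_q)$. The map $\Theta$ induces a surjective homomorphism $\CO^\CE \to (\CR/(v,z^2))^n$, and the rows $Q_{i,\mu_i}$ are independent of each other and of $\Theta$. Hence $(H_0,H_1)$ is uniformly distributed.

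\emph{Step 2: the Newton polygon.} For $0<s<1$, let $\val_s$ be the monomial valuation on $\CR$ with $\val_s(z)=s$ and $\val_s(v)=1-s$. On $\CO[z]$ it is the Gauss valuation with $\val_s(t)=1$ and $\val_s(z)=s$. Hence $\val_s(\chi)=\sum_j\min(s,\nu_j)$, where the $\nu_j$ are the slopes of $g$. These slopes lie in $[0,1]$, so this function of $s$ determines them. For the slopes of $b_\e$, the function equals
$$\sum_{i=1}^n\min(h_is,1)=ns+\min_{0 \le k \le n}\bigl(k(1-s)+e_ks\bigr).$$
Since $h_1>\cdots>h_n>1$, each $k$ is the unique minimizer on some open interval.

Write $\det S=\sum_k \chi_k(z)v^k$. By \eqref{eq:S}, $\det S \in \BF_q^\times v^n+z\CR$. Thus $\chi_n$ is a unit and
$$\val_s(\chi)=ns+\min_{0 \le k \le n}\bigl(k(1-s)+s\ord_z \chi_k\bigr).$$
Comparing the two expressions, we see that $g \in [b_\e]$ if and only if $\ord_z\chi_k=e_k$ for $0 \le k \le n$. This is automatic for $k=0$ and $k=n$. Now expand
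$$\det S=\sum_{J \subset \{1,\dots,n\}}(-v)^{|J|}\det(\Gamma_{J,J})\prod_{i \notin J}z^{\mu_i}.$$
Only the sets with $|J| \le k$ contribute to $\chi_k$. For these, $\sum_{i \notin J}\mu_i \ge m_k+N$ unless $J=\{1,\dots,k\}$. Let $\Delta_k \in \BF_q[[z]]$ be the $k$-th leading principal minor of $\Gamma|_{v=0}$. Then $\chi_k \equiv (-1)^kz^{m_k}\Delta_k \pmod{z^{m_k+N}}$. Since $d_k+\e_k<N$, we conclude that

(a) \emph{$g \in [b_\e]$ if and only if $\ord_z\Delta_k=d_k+\e_k$ for $0<k<n$.}

\emph{Step 3: the minors.} Consider the leading $k \times k$ block of $\Gamma|_{v=0}$. By \eqref{eq:AB}, its rows in $A_k$ and its columns in $B_k$ are divisible by $z$, and the complementary submatrix is invertible. Write $[k]$ for the restriction of a matrix to the window $(A_k,B_k)$. Taking the Schur complement, we find that $\Delta_k$ is a unit times
$$z^{d_k}\det\bigl(H_0[k]+z(H_1[k]+H'_k)+O(z^2)\bigr),$$
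where $H'_k$ depends only on $H_0$ and $\tau$. The last determinant has order $0$ if and only if $H_0[k]$ is invertible. It has order at least $2$ if $H_0[k]$ has corank at least $2$. If $H_0[k]$ has corank $1$, then its adjugate is nonzero, and the determinant has order $1$ for all $H_1$ outside an affine hyperplane.

Let $\pi_\e(q)$ be the proportion of matrices over $\BF_q$ which lie in $Z_\e$. By (a), the probability that $g \in [b_\e]$ lies between $(1-n/q)\pi_\e(q)$ and $\pi_\e(q)$. This holds for every $\tau$, so Lemma \ref{lem:K1} gives
$$(1-n/q)\,\pi_\e(q) \le P_{w,b_\e}(q) \le \pi_\e(q).$$
If $Z_\e=\emptyset$, then $P_{w,b_\e}=0$. Otherwise let $q \to \infty$ along finite fields over which all irreducible components of $Z_\e$ are defined. The Lang-Weil estimate shows that $\deg_\bq P_{w,b_\e}=-\codim Z_\e$. Now (3) follows from Proposition \ref{prop:vol}. \qed

\subsection{Proof of Theorem \ref{main}}\label{sec:pf1}
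Take variables $x_1,\dots,x_m$, and one more variable $x_\xi$ for each $\xi \in \{0,1\}^m$. Let $\eta^\xi$ be the assignment in which $(x_1,\dots,x_m)=\xi$, $x_\xi=1$, and $x_{\xi'}=0$ for $\xi' \neq \xi$. Choose a formula $\varphi$ whose satisfying assignments are exactly the $\eta^\xi$ with $\delta(\xi) \neq -\infty$. Let $c(\eta^\xi)$ and $\gamma_i$ be as in Theorem \ref{thm:chain}. If $\delta(\xi) \neq -\infty$, we attach to the variable $x_\xi$ the integer
$$L_\xi=c'-\delta(\xi)-2|\xi|-c(\eta^\xi)-\sum_{i=1}^m\gamma_i\xi_i,$$
where $c'$ is so large that all these are nonnegative. We attach $0$ to the other variables. Theorem \ref{thm:chain} gives a marked chain with
$$\codim Z_{\e(\xi)}=c'-\delta(\xi)-2|\xi| \quad \text{ for all } \xi \in \{0,1\}^m.$$
Let $w$ be the EO element attached to this chain, and let $[b_\xi]=[b_{\e(\xi)}]$. By Theorem \ref{thm:key} (1), the map $\xi \mapsto [b_\xi]$ is a poset isomorphism onto an interval. By Theorem \ref{thm:key} (2), there is an integer $c''$ with
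\begin{equation}\label{eq:rho}
\<2\rho,\nu_{b_\xi}\>=c''+2|\xi|.
\end{equation}
By Theorem \ref{thm:key} (3), $\dim X_w(b_\xi)=\ell(w)-c'-c''+\delta(\xi)$. \qed

\subsection{Proof of Theorem \ref{np}}\label{sec:pf2}
(1) We first show that the problem is in NP. Multiplying $\dot w$ and $b$ by a power of $t$, we may assume that $\dot w$ has integral entries. Let $e$ be the valuation of $\det\dot w$. Take $F=\BF_2((t))$. If $X_w(b) \neq \emptyset$, then $P_{w,b}(2)>0$ by Proposition \ref{prop:vol}, so $i\dot w \in [b]$ for some $i \in I$. The converse is clear. The characteristic polynomial of $i\dot w$ is monic and integral, and its constant term has valuation $e$. So its Newton polygon depends only on $i$ modulo $t^{e+1}$. This truncated matrix is a certificate of polynomial size. It is checked by computing a characteristic polynomial over $\BF_2[t]$, which takes polynomial time.

Given a formula $\varphi$, apply Theorem \ref{thm:chain} with $m=0$ and all $L_i=0$. We obtain in polynomial time a chain and a vector $\e$, such that $Z_\e \neq \emptyset$ if and only if $\varphi$ is satisfiable. By Theorem \ref{thm:key} (3), this is equivalent to $X_w(b_\e) \neq \emptyset$ for the EO element $w$ attached to the chain.

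(2) Given a formula $\varphi$, add one new variable $x$ to all of its clauses. The resulting formula $\varphi'$ is satisfied whenever $x=1$. It can be satisfied with $x=0$ if and only if $\varphi$ is satisfiable. Apply Theorem \ref{thm:chain} to $\varphi'$ with $m=0$, attaching the integer $\Lambda$ to $x$ and $0$ to the other variables. Then $Z_\e \neq \emptyset$, and $\codim Z_\e<\Lambda$ if and only if $\varphi$ is satisfiable. By Theorem \ref{thm:key} (3), the variety $X_w(b_\e)$ is nonempty, and its dimension exceeds $\ell(w)-\<2\rho,\nu_\e\>-\Lambda$ if and only if $\varphi$ is satisfiable. All these data are computed in polynomial time. \qed

\subsection{Some comments}
The set $Z_{(0,\dots,0)}$ is open and dense, so $[b_{(0,\dots,0)}]$ is the generic class of $w$. The integers $d_k$ play the role of the correction term which is given by the quantum Bruhat graph in \cite{M} and \cite{HN21}. Every polygon $\nu_\e$ arises from the generic one by moving each vertex by at most one unit. Thus the arbitrary behavior in Theorem \ref{main} begins right below the generic Newton point.

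Two special cases of Theorem \ref{main} may be worth noting. If $\delta$ is finite only at the two ends of $\{0,1\}^m$, then the double coset of $w$ meets two comparable classes and none of the $2^m-2$ classes between them. If $m=1$, we see that the dimensions for two adjacent classes can differ by any integer, of either sign.

\section{Applications}\label{sec:4}

\subsection{Other classical groups}
Let $\bM\bN$ be a parabolic subgroup of $\bG$, with Levi subgroup $\bM \supset T$ and unipotent radical $\bN$. Set $\breve I_\bM=\breve I \cap \bM(\breve F)$. Let $w$ be an element of the extended affine Weyl group of $\bM$ such that
\begin{equation}\label{eq:alcove}
\dot w\bigl(\bN(\breve F) \cap \breve I\bigr)\dot w^{-1} \subset \breve I.
\end{equation}
For $F=\BF_q((t))$, it is proved in \cite[Theorem 2.1.2]{GHKR} that every element of $\breve I\dot w\breve I$ is then $\s$-conjugate under $\breve I$ to an element of $\breve I_\bM\dot w\breve I_\bM$. We need the following standard consequence. We call a class in $B(\bM)$ \emph{positive} if its Newton point is strictly positive on all roots of $\bN$.

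\begin{lemma}\label{lem:Levi}
Suppose that $\bM$ is $\GL_h$ or $\GL_h \times \GL_1$.
\begin{enumerate}
\item If $w$ satisfies \eqref{eq:alcove} and $[b] \in B(\bM)$ is positive, then $\dim X_w^\bG(b)=\dim X_w^\bM(b)$.
\item An interval of $B(\bM)$ consisting of positive classes maps isomorphically onto an interval of $B(\bG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, dominance refers to the Borel subgroup $(TU \cap \bM)\bN$.

(1) We may assume that $F=\BF_q((t))$. By the result just quoted, each point of $X_w^\bG(b)$ has the form $g\breve I$ with $b'=g^{-1}b\s(g) \in \breve I_\bM\dot w\breve I_\bM$. By \eqref{eq:alcove}, the operator $\mathrm{Ad}(b')\s$ maps a lattice of $\mathrm{Lie}\,\bN$ into itself. So the Newton point of $b'$ in $\bM$ is nonnegative on the roots of $\bN$. Thus the Newton cocharacters of $b$ and $b'$ are both conjugate under $\bM(\breve F)$ to $\bG$-dominant ones. They are conjugate to each other by $g$, so these dominant cocharacters are equal. Their centralizer lies in $\bM$, as $[b]$ is positive. Hence $g \in \bM(\breve F)$, and the closed immersion $X_w^\bM(b) \to X_w^\bG(b)$ is surjective.

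(2) Classes in $B(\bM)$ and their order are determined by Newton points, and the Newton point of a positive class is $\bG$-dominant. So the interval embeds into $B(\bG)$ as a poset. Let $[b'] \le [b'']$ be its ends, and let $[b] \in B(\bG)$ lie between their images. The differences $\nu_{b''}-\nu_b$ and $\nu_b-\nu_{b'}$ are nonnegative combinations of simple coroots. Their sum involves only coroots of $\bM$, so each of them does. Thus $\nu_b$ lies in the convex hull of the orbit of $\nu_{b''}$ under the Weyl group of $\bM$, and is strictly positive on the roots of $\bN$. By \cite{Ko}, $[b]$ comes from a class with Newton point $\nu_b$ in the centralizer of $\nu_b$, which is contained in $\bM$. The resulting class of $\bM$ lies in the given interval.
\end{proof}

\begin{corollary}
Theorem \ref{main} and the hardness statements of Theorem \ref{np}, without the condition that $w$ is an EO element, hold for each of the families of split groups $\mathrm{SO}_{2h+1}$, $\mathrm{Sp}_{2h}$ and $\mathrm{SO}_{2h}$.
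\end{corollary}

\begin{proof}
Take the standard parabolic subgroup with $\bM=\GL_h$ for which each root of $\bN$ is a sum of one or two standard characters of the diagonal torus of $\GL_h$. The exponents of $t$ in an EO element of $\GL_h$ are nonnegative, which gives \eqref{eq:alcove}. The slopes of each $b_\e$ are strictly positive. So Lemma \ref{lem:Levi} applies to the pairs $(w,b_\e)$ used in \S\ref{sec:pf1} and \S\ref{sec:pf2}.
\end{proof}

For symplectic similitude groups we can stay within the EO elements.

\begin{proposition}\label{prop:GSp}
Let $w$ and $[b_\e]$ be attached to a chain as in Theorem \ref{thm:key}. Let $[b_\e^\sharp] \in B(\GSp_{2h})$ be the class whose slopes are $\nu$ and $1-\nu$, where $\nu$ runs over the slopes of $b_\e$. Then $[b_\e] \mapsto [b_\e^\sharp]$ is a poset isomorphism onto an interval. One can construct in polynomial time an EO element $w^\sharp$ for $\GSp_{2h}$ such that
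$$\dim X_{w^\sharp}(b_\e^\sharp)=\dim X_w(b_\e) \quad \text{ for all } \e.$$
\end{proposition}

\begin{proof}
Let $\CE^*=\{e^*; e \in \CE\}$ be a copy of $\CE$. Extend $\psi$ and $\lambda$ to $\CE \sqcup \CE^*$ by $\psi(e^*)=(\psi e)^*$ and $\lambda(e^*)=1-\lambda(e)$. In an itinerary from $\CE$, each $1$ is followed by $0$, while every itinerary from $\CE^*$ contains $11$. So all the itineraries are distinct, and \S\ref{sec:words} gives a matrix $\dot w^\sharp$ of size $2h$.

The involution $e \leftrightarrow e^*$ reverses the order. Hence the alternating form with $\<e,e^*\>=1$ for $e \in \CE$, all other pairs of basis vectors being orthogonal, is antidiagonal. The matrix $\dot w^\sharp$ is a similitude of this form with multiplier $t$. By \S\ref{sec:words}, it defines an EO element for $\GSp_{2h}$. It lies in the Levi subgroup $\bM=\GL_h \times \GL_1$ which preserves the spans of $\CE$ and $\CE^*$, where the second factor is the multiplier. In this group $\dot w^\sharp=(\dot w,t)$, and we may take $b_\e^\sharp=(b_\e,t)$.

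Let $\bN$ be the unipotent radical whose off-diagonal entries lie in the rows $\CE^*$ and the columns $\CE$. The slopes of $b_\e$ are less than $1/2$, so $[b_\e^\sharp]$ is positive. We check \eqref{eq:alcove}. Let $f \in \CE^*$ and $e \in \CE$. By \eqref{eq:conj}, conjugation by $\dot w^\sharp$ sends $t^aE_{\psi f,\psi e}$ to $t^{a+\lambda(f)-\lambda(e)}E_{f,e}$. Assume that $a \ge 0$, and that $a \ge 1$ if $\psi f>\psi e$. We must show that the new exponent is at least $0$, and at least $1$ if $f>e$.

If $\lambda(f)=\lambda(e)$, this holds because $f>e$ is equivalent to $\psi f>\psi e$. If $\lambda(f)>\lambda(e)$, it is clear. If $\lambda(f)=0$ and $\lambda(e)=1$, then $f<e$. In this case $\lambda(\psi f)=1$ and $\lambda(\psi e)=0$, so $\psi f>\psi e$ and $a \ge 1$. This proves \eqref{eq:alcove}.

Since $X_{w^\sharp}^\bM(b_\e^\sharp)=X_w(b_\e) \times \BZ$, the statement follows from Lemma \ref{lem:Levi}.
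\end{proof}

\subsection{Ekedahl-Oort strata and Newton strata}\label{sec:EO}
Let $\CA_g$ be the moduli space of principally polarized abelian varieties of dimension $g$ over $\overline{\BF}_p$. Take $F=\mathbb Q_p$ and $\bG=\GSp_{2g}$. Let $\CN_b \subset \CA_g$ be the Newton stratum of a symmetric Newton polygon $[b]$.

The Ekedahl-Oort strata are the loci on which the $p$-kernel has a given isomorphism type. They are indexed by elementary sequences \cite{Oo01}, or equivalently by EO elements. The stratum $\CS_w$ consists of the points whose Dieudonn\'e module has a symplectic basis in which the matrix of the Frobenius lies in $\breve I\dot w\breve I$, see \cite[Theorem 1.1]{V14} and \cite[\S 6]{HR}. The translation between the two index sets is explicit \cite[\S 2.1]{Mu} and takes polynomial time.

We use the known relation
\begin{equation}\label{eq:product}
\dim(\CS_w \cap \CN_b)=\dim X_w(b)+\<2\rho,\nu_b\>,
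\end{equation}
which includes the equivalence of nonemptiness. It comes from the almost product structure of Oort \cite[Theorem 5.3]{Oo04} and Mantovan \cite{Man}. Up to finite correspondences, $\CN_b$ is the product of a central leaf and a sufficiently large part of the Rapoport-Zink space of $b$, and the type of the $p$-kernel is read off from the second factor. A central leaf has dimension $\<2\rho,\nu_b\>$, see \cite{Ham}. The locus of type $w$ in the Rapoport-Zink space is the image of $X_w(b)$ in the affine Grassmannian, and this projection has finite fibers as $w \in {}^{\BS_0}\tW$, see \cite{GHo} and \cite[\S 6]{HR}.

\begin{theorem}\label{Ag}
Let $p$ be any prime.
\begin{enumerate}
\item Let $\delta: \{0,1\}^m \to \BZ \cup \{-\infty\}$ be any function. There exist $g \ge 1$, an Ekedahl-Oort stratum $\CS \subset \CA_g$, an integer $c$, and a poset isomorphism $\xi \mapsto [b_\xi]$ from $\{0,1\}^m$ onto an interval of symmetric Newton polygons, such that $\dim(\CS \cap \CN_{b_\xi})=c+\delta(\xi)$ for all $\xi$.
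\item Given an elementary sequence and a symmetric Newton polygon, deciding whether the corresponding strata of $\CA_g$ meet is NP-complete.
\item Given two such strata which meet, and an integer $d$, deciding whether their intersection has dimension at least $d$ is NP-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
Keep the notation of Proposition \ref{prop:GSp}. The sum of the roots of $\bN$ is a character of $\bM$, so its value on the Newton point of $b_\e^\sharp$ is independent of $\e$. Call this value $c_0$. By \eqref{eq:product} and Proposition \ref{prop:GSp},
$$\dim(\CS_{w^\sharp} \cap \CN_{b_\e^\sharp})=\dim X_w(b_\e)+\<2\rho,\nu_\e\>+c_0,$$
where $\rho$ now belongs to $\GL_h$. In view of \eqref{eq:rho}, part (1) follows by applying the construction of \S\ref{sec:pf1} to the function $\delta(\xi)-2|\xi|$. The reductions of \S\ref{sec:pf2} give (3) and the hardness in (2).

The certificate of \S\ref{sec:pf2} also works for $\GSp_{2g}$, because this group is smooth and so every similitude modulo $t^{e+1}$ lifts to $\CO$. By \eqref{eq:product}, the problem in (2) is therefore in NP.
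\end{proof}

\subsection{\texorpdfstring{$p$}{p}-divisible groups}
By Dieudonn\'e theory and \cite[Theorem 1.1]{V14}, the EO elements for $\GL_h$ classify the $p$-kernels of $p$-divisible groups of height $h$ over $\overline{\BF}_p$. The $p$-kernel of type $w$ occurs in the isogeny class $[b]$ if and only if $X_w(b) \neq \emptyset$. With the contravariant convention, the slope $1/h_i$ with multiplicity $h_i$ corresponds to the one-dimensional formal group of height $h_i$. Thus \S\ref{sec:pf2} also proves the following statement.

\begin{corollary}
Given the type of a $p$-kernel over $\overline{\BF}_p$ and distinct positive integers $h_1,\dots,h_n$, it is NP-complete to decide whether this $p$-kernel occurs in the isogeny class of the product of the one-dimensional formal groups of heights $h_1,\dots,h_n$.
\end{corollary}

\end{document}
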